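\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\def\B{\mathcal B}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\ef{\mathbb F}
\def\ep{\varepsilon}
\def\di{\,\mathrm{d}}
\def\conc{{}^\frown}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Isomorphisms with an arbitrary bound]{Isomorphisms of spaces of continuous functions with an arbitrary bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Banach--Stone type theorem in which no bound on the distortion is assumed. To every compact space $X$ we assign a compact space $K(X)$ of the same dimension, uniform Eberlein whenever $X$ is, such that $X$ embeds homeomorphically into every compact space $L$ with $\C(L)$ isomorphic to $\C(K(X))$. It follows in ZFC that there is a weakly compactly generated space $\C(K)$ which is not isomorphic to any $\C(L)$ with $L$ totally disconnected, and that the least dimension of a compact space representing a weakly compactly generated space $\C(K)$ can take any value. Next we show that for metrizable continua $X$ and $Y$, the spaces $\C(K(X))$ and $\C(K(Y))$ are isomorphic if and only if each of $X$, $Y$ embeds into the other.
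\end{abstract}

\maketitle

\section{Introduction}

The scalar field $\ef$ is either $\mathbb R$ or $\mathbb C$. Compact spaces are Hausdorff and nonempty, a continuum is a connected compact space, and $\dim$ denotes the covering dimension. For a compact space $K$, the symbol $\C(K)$ denotes the Banach space of continuous $\ef$-valued functions on $K$. Its dual is the space $\M(K)$ of Radon measures, and $\ep_x$ is the Dirac measure at $x$. A compact space is \emph{Eberlein} (\emph{uniform Eberlein}) if it is homeomorphic to a weakly compact subset of a Banach (Hilbert) space. By \cite{AL}, $K$ is Eberlein exactly when $\C(K)$ is weakly compactly generated.

We are interested in how much of the topology of $K$ can be read from the Banach space $\C(K)$. By the Banach--Stone theorem, the isometric type of $\C(K)$ determines $K$. Amir \cite{amir} and Cambern \cite{cambern} showed that an isomorphism $T$ with $\norm{T}\cdot\norm{T^{-1}}<2$ is enough, and Cohen \cite{cohen} showed that the constant $2$ is optimal. Rondo\v s and Spurn\'y \cite{RS} obtained a theorem of this type for subspaces of vector-valued continuous functions whose Choquet boundaries consist of weak peak points.

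Much less survives when the bound is dropped. Cengiz \cite{cengiz} proved that the cardinality of $K$ is preserved, and \cite[Theorem 1.2]{RS} extends this to infinite Choquet boundaries. Plebanek \cite{plebanek} proved that if $\C(K)$ is isomorphic to $\C(L)$, then every nonempty open subset of $K$ contains a nonempty open set whose closure is a continuous image of a compact subset of $L$. In general, continuous images cannot be replaced here by homeomorphic copies. Indeed, by Milutin's theorem \cite{milutin}, all uncountable metrizable compact spaces give the same Banach space as the Cantor set.

Milutin's theorem led to the question of whether every space $\C(K)$ is isomorphic to some $\C(L)$ with $L$ totally disconnected. Pe\l czy\'nski \cite{pelczynski} confirmed this for compact groups and for products of metrizable compact spaces. Ditor \cite{ditor70} showed that $\C(K)$ is always complemented in such a space $\C(L)$, and Argyros and Arvanitakis \cite{AA} showed that $L$ can be taken Eberlein if $K$ is Eberlein.

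The general question was answered negatively by Koszmider \cite{koszmider}, who used a space $\C(K)$ with few operators. A different counterexample, a continuous image of a Radon--Nikod\'ym compact space, is due to Avil\'es and Koszmider \cite{AK}. Assuming Jensen's principle $\diamondsuit$, G\l odkowski \cite{glodkowski} constructed for each $n$ a space $\C(K)$ with few operators such that $\dim L=n$ whenever $\C(L)$ is isomorphic to $\C(K)$. None of these compact spaces is Eberlein. To the best of our knowledge, it has remained open whether Milutin's reduction to totally disconnected spaces is valid for Eberlein compacta.

Our first main result shows that it is not. In fact, the presence of any prescribed compact subspace can be forced by the isomorphic type of a Banach space.

\begin{thm}\label{main}
For every compact space $X$ there is a compact space $K(X)$ with the following properties.
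\begin{itemize}
\item[(a)] Every component of $K(X)$ is a singleton or a copy of a component of $X$, and $\dim K(X)=\dim X$. If $X$ is uniform Eberlein, then so is $K(X)$.
\item[(b)] If $L$ is a compact space and $\C(L)$ is isomorphic to $\C(K(X))$, then $L$ contains a homeomorphic copy of $X$.
\end{itemize}
\end{thm}

Thus, if a class of compact spaces is stable under homeomorphisms and closed subspaces, and if it represents all spaces $\C(K)$ up to isomorphism, then it contains all compact spaces. Taking $X=[0,1]^n$, we obtain the following consequence.

\begin{cor}\label{dimension}
For every $n\in\{1,2,\dots,\infty\}$ there is a uniform Eberlein compact space $K_n$ of weight $\mathfrak c$ and dimension $n$ such that $\dim L\ge n$ whenever $\C(L)$ is isomorphic to $\C(K_n)$. In particular, $\C(K_1)$ is a weakly compactly generated space which is not isomorphic to any $\C(L)$ with $L$ totally disconnected.
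\end{cor}

The conclusion is an inequality, where \cite{glodkowski} has an equality (see Remarks~\ref{remarks}). On the other hand, no additional axiom is needed and the spaces are explicit: $K(X)$ is a tree in which uncountably many copies of $X$ converge to every node.

As in \cite{cambern,cengiz,plebanek,RS}, the proof looks for large atoms of the measures $T^*\ep_y$ and $(T^{-1})^*\ep_x$. In the theorems of Amir--Cambern type, such atoms are supplied by the bound on $T$. Here we show that at each node where they are missing, a fixed amount of continuous measure is added to an associated measure on $K(X)$, and this amount cannot be removed higher in the tree. So above a suitable node the atoms are never missing.

Several ingredients have earlier sources. The space is an iterated resolution in the spirit of Fedorchuk, see \cite{watson}. Uncountable branching was used to accumulate norm by Benyamini \cite{benyamini}. Lemma~\ref{reducing} is a closing-off argument of the kind that goes back to \cite{AL}. Excluding cancellation by passing to a set on which the norms of the measures are almost constant is an idea found in \cite{ditor73} and \cite{plebanek}.

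Next we ask what exactly the space $\C(K(X))$ remembers about $X$. For metrizable continua, our second main result gives a complete answer.

\begin{thm}\label{classification}
Let $X$ and $Y$ be metrizable continua. Then $\C(K(X))$ is isomorphic to $\C(K(Y))$ if and only if each of the spaces $X$, $Y$ is homeomorphic to a subspace of the other. In particular, if $X$ and $Y$ are closed connected manifolds, then $\C(K(X))$ is isomorphic to $\C(K(Y))$ if and only if $X$ is homeomorphic to $Y$.
\end{thm}

\section{Notation and auxiliary results}\label{aux}

Let $X$ be a compact space. Let $\kappa$ be the maximum of $\aleph_0$ and the weight of $X$, and let $\Gamma=\kappa^+$. The symbol $\omega^2$ stands for the ordinal $\omega\cdot\omega$.

We define $K=K(X)$ as the set of all transfinite sequences
\[
t=(\gamma_\beta,\xi_\beta)_{\beta<\abs t},\qquad \gamma_\beta\in\Gamma,\quad \xi_\beta\in X,
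\]
of length $\abs t\le\omega^2$, including the empty sequence $\emptyset$. We write $t|\beta$ for initial segments and $\conc$ for concatenation. A \emph{node} is a sequence of length less than $\omega^2$. An \emph{edge} is a pair $e=(s,\gamma)$, where $s$ is a node and $\gamma\in\Gamma$, and its \emph{level} is $\abs s$. Let $\E$ be the set of all edges. The \emph{edges of} a sequence $t$ as above are the pairs $e_\beta(t)=(t|\beta,\gamma_\beta)$, $\beta<\abs t$.

Let $X_*$ be the space $X$ with an isolated point $*$ added. For $e\in\E$ we define $\pi_e\colon K\to X_*$ by
\[
\pi_e(t)=\begin{cases}\xi_\beta&\text{if } e=e_\beta(t),\\ *&\text{if $e$ is not an edge of $t$.}\end{cases}
\]
These mappings separate the points of $K$, and we give $K$ the weakest topology making them continuous. For $e=(s,\gamma)$ we put
\[
K_e=\pi_e^{-1}(X),\qquad X_e=\{s\conc(\gamma,\xi)\colon \xi\in X\}.
\]
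The sets $K_e$ are clopen, and those belonging to distinct edges of the same level are disjoint. On $X_e$, all the mappings $\pi_{e'}$ with $e'\ne e$ are constant. Hence $\pi_e$ maps $X_e$ homeomorphically onto $X$. For $u\in\C(X)$, let $u_e\in\C(K)$ be equal to $u\circ\pi_e$ on $K_e$ and to $0$ elsewhere.

\begin{lemma}\label{space}
The following assertions hold.
\begin{itemize}
\item[(a)] The space $K$ is compact.
\item[(b)] Every component of $K$ is a singleton or a component of some $X_e$, and $\dim K=\dim X$.
\item[(c)] If $X$ is uniform Eberlein, then so is $K$.
\item[(d)] The function $1$ and the functions $u_e$, where $u\in\C(X)$ and $e\in\E$, span a dense subspace of $\C(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the set of all $p\in (X_*)^{\E}$ satisfying two conditions:
\begin{itemize}
\item[(i)] if $e\neq e'$ have the same level, then $p_e=*$ or $p_{e'}=*$;
\item[(ii)] if $e=(s,\gamma)$, then $p_e=*$, or $p_{e'}=\pi_{e'}(s)$ for all edges $e'$ of $s$.
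\end{itemize}
This set is closed and contains $(\pi_e(t))_{e\in\E}$ for every $t\in K$. Conversely, let $p$ satisfy (i) and (ii). Then the sequences $s\conc(\gamma,p_e)$, where $e=(s,\gamma)$ and $p_e\ne*$, form a chain under extension. Their union $t$ satisfies $\pi_e(t)=p_e$ for all $e$. So $K$ is homeomorphic to a closed subset of $(X_*)^\E$.

(b) Since the sets $K_e$ are clopen, two points of one component have the same edges. Such points are equal, or they have the same successor length and lie in the same set $X_e$. The second assertion follows because the dimension of a compact space is the supremum of the dimensions of its components.

(c) Let $j$ be a homeomorphism of $X$ onto a weakly compact subset of a Hilbert space $H$. After a translation we may assume that $0\notin j(X)$, and we put $j(*)=0$. Choose $c_\beta>0$, $\beta<\omega^2$, with $\sum c_\beta^2<\infty$. A sequence has at most one edge of each level, so
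\[
t\mapsto\bigl(c_{\abs s}\,j(\pi_{(s,\gamma)}(t))\bigr)_{(s,\gamma)\in\E}
\]
is a bounded injective mapping into $\ell_2(\E,H)$. Its coordinates are weakly continuous, hence it is weakly continuous.

(d) Let $e\neq e'$, with the level of $e$ not exceeding that of $e'$. Then either $K_e\cap K_{e'}=\emptyset$, or $K_{e'}\subset K_e$ and $\pi_e$ is constant on $K_{e'}$. In both cases $u_ev_{e'}$ is a scalar multiple of $v_{e'}$. Also $u_ev_e=(uv)_e$. Thus the span is a self-adjoint unital algebra separating points, and the Stone--Weierstrass theorem applies.
\end{proof}

We call a set $F\subset\E$ \emph{admissible} if it has cardinality at most $\kappa$ and, together with each edge $(s,\gamma)$, it contains all edges of $s$. Every set of at most $\kappa$ edges is contained in an admissible set. For an admissible $F$, let $K_F$ be the set of those $t\in K$ all of whose edges belong to $F$, and let $r_F(t)$ be the longest initial segment of $t$ belonging to $K_F$. Then
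\[
\pi_e\circ r_F=\pi_e\quad\text{for } e\in F,\qquad \pi_e\circ r_F=*\quad\text{for } e\notin F.
\]
So $r_F$ is a continuous retraction of $K$ onto $K_F$, and $K_F$ has weight at most $\kappa$. Let $P_Ff=f\circ r_F$. This is a projection of norm one on $\C(K)$ whose kernel consists of the functions vanishing on $K_F$.

We say that an edge $e=(s,\gamma)$ is \emph{fresh for} $F$ if $s\in K_F$ and $e\notin F$.

\begin{lemma}\label{retractions}
Let $F$ be admissible.
\begin{itemize}
\item[(a)] The set $K\setminus K_F$ is the disjoint union of the sets $K_e$ with $e$ fresh for $F$. If $e=(s,\gamma)$ is fresh for $F$, then $r_F=s$ on $K_e$.
\item[(b)] For every node $s\in K_F$ there is an edge $(s,\gamma)$ fresh for $F$.
\item[(c)] The range of $P_F$ has density at most $\kappa$. Every subspace of $\C(K)$ of density at most $\kappa$ is contained in the range of $P_{F'}$ for some admissible $F'\supset F$.
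\item[(d)] If $F$ is the union of an increasing sequence of admissible sets $F_n$, then $P_{F_n}f\to P_Ff$ in norm for every $f\in\C(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $t\notin K_F$, then exactly one edge of $t$ is fresh for $F$, namely the first one which is not in $F$. This gives (a). Assertion (b) holds because $\Gamma$ has cardinality greater than $\kappa$. Finally, $P_Fu_e=u_e$ for $e\in F$ and $P_Fu_e=0$ for $e\notin F$, so (c) and (d) follow from Lemma~\ref{space}(d).
\end{proof}

For the rest of this section and in Section~\ref{arbitrary}, we fix a compact space $L$, an isomorphism $T$ of $\C(K)$ onto $\C(L)$, and a number $M$ with $\norm T\le M$ and $\norm{T^{-1}}\le M$. We put
\[
\nu_y=T^*\ep_y\in\M(K),\quad y\in L,\qquad\quad \mu_x=(T^{-1})^*\ep_x\in\M(L),\quad x\in K.
\]
The image of a measure $\lambda$ under a continuous mapping $r$ is denoted by $r_*\lambda$. Recall that $\abs{r_*\lambda}\le r_*\abs\lambda$.

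The next lemma combines the two families into measures on $L\times K$.

\begin{lemma}\label{measures}
For every $x\in K$ there are Radon measures $\Lambda_x$ and $\Theta_x$ on $L\times K$ such that for every bounded Borel function $h$,
\begin{equation}\label{formulas}
\Lambda_x(h)=\int_L\nu_y(h(y,\cdot))\di\mu_x(y),\qquad
\Theta_x(h)=\int_L\abs{\nu_y}(h(y,\cdot))\di\abs{\mu_x}(y),
\end{equation}
the integrands being Borel functions of $y$. Moreover,
\begin{itemize}
\item[(a)] $\abs{\Lambda_x}\le\Theta_x$, $\norm{\Theta_x}\le M^2$, and for all $y\in L$ and $z\in K$,
\[
\abs{\Lambda_x(\{(y,z)\})}=\Theta_x(\{(y,z)\})=\abs{\mu_x(\{y\})}\cdot\abs{\nu_y(\{z\})};
\]
\item[(b)] the mapping $x\mapsto\Lambda_x$ is weak$^*$ continuous;
\item[(c)] $\int_L\nu_y(\{x\})\di\mu_x(y)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be a positive Radon measure on $L$. Let $(\tau_y)_{y\in L}$ be a bounded family of positive Radon measures on $K$ such that $y\mapsto\tau_y(h(y,\cdot))$ is lower semicontinuous for every continuous $h\ge0$. By the Riesz theorem, the formula
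\[
h\mapsto\int_L\tau_y(h(y,\cdot))\di\lambda(y),\qquad h\in\C(L\times K),
\]
defines a Radon measure. Integration with respect to a Radon measure commutes with suprema of upward directed families of nonnegative lower semicontinuous functions. Hence the formula remains valid for characteristic functions of open sets. By the monotone class theorem, it is valid for all bounded Borel functions.

The family $\tau_y=\abs{\nu_y}$ satisfies the assumption, since $\tau_y(h(y,\cdot))$ is the norm of the measure $h(y,\cdot)\nu_y$, which depends weak$^*$ continuously on $y$. This gives $\Theta_x$. The same argument applies to the variations of the real and imaginary parts of $\nu_y$, and therefore also to their positive and negative parts. Decomposing $\mu_x$ into four positive measures as well, we obtain $\Lambda_x$.

Assertion (a) is immediate from \eqref{formulas}. For $g\in\C(L)$ and $f\in\C(K)$ we have
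\[
\Lambda_x(g\otimes f)=T^{-1}(g\cdot Tf)(x).
\]
This is continuous in $x$, and the functions $g\otimes f$ span a dense subspace, so (b) holds. Taking $g=1$, we see that the projection of $\Lambda_x$ onto $K$ is $\ep_x$, which gives (c).
\end{proof}

Let $m_x$ denote the projection of $\Theta_x$ onto $K$, that is,
\[
m_x(B)=\int_L\abs{\nu_y}(B)\di\abs{\mu_x}(y),\qquad B\subset K\text{ Borel}.
\]

\begin{definition}
An admissible set $F$ is \emph{reducing} if the projection $TP_FT^{-1}$ is a unital algebra homomorphism of $\C(L)$. In this case there is a continuous retraction $\rho_F\colon L\to L$ such that
\begin{equation}\label{intertwine}
T(f\circ r_F)=(Tf)\circ\rho_F,\qquad f\in\C(K).
\end{equation}
We write $R_F=\rho_F\times r_F$ for the corresponding retraction of $L\times K$.
\end{definition}

\begin{lemma}\label{reducing}
Every admissible set is contained in a reducing set.
\end{lemma}

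\begin{proof}
Let $F_0$ be admissible. For $x\in K$, the set
\[
H(x)=\{e\in\E\colon m_x(K_e)>0\}
\]
is countable, because there are countably many levels and the sets $K_e$ of one level are disjoint.

Suppose that an admissible set $F_n$ has been defined. Let $D_n$ be a dense subset of $K_{F_n}$ of cardinality at most $\kappa$. Let $\B_n$ be the closed subalgebra of $\C(L)$ generated by $1$ and by the range of $TP_{F_n}$. By Lemma~\ref{retractions}(c), there is an admissible $F_{n+1}\supset F_n$ which contains $H(x)$ for all $x\in D_n$ and is such that $\B_n$ is contained in the range of $TP_{F_{n+1}}$.

Put $F=\bigcup F_n$ and $D=\bigcup D_n$. By Lemma~\ref{retractions}(d), the set $D$ is dense in $K_F$, and the range of $TP_FT^{-1}$ is the closure of $\bigcup\B_n$. So this range is a unital subalgebra.

It remains to check that the kernel of $TP_FT^{-1}$ is an ideal, since a projection onto a subalgebra along an ideal is multiplicative. Let $L_0$ be the union of the supports of the measures $\mu_x$, $x\in D$. We show that $f$ vanishes on $K_F$ if and only if $Tf$ vanishes on $L_0$.

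If $Tf=0$ on $L_0$, then $f(x)=\mu_x(Tf)=0$ for $x\in D$, and so $f=0$ on $K_F$. Conversely, let $f=0$ on $K_F$ and $x\in D$. The set $K\setminus K_F$ is a union of open $m_x$-null sets, so it is $m_x$-null. Thus
\[
\int_L\abs{Tf}\di\abs{\mu_x}\le m_x(\abs f)=0,
\]
and $Tf$ vanishes on the support of $\mu_x$.
\end{proof}

In particular, for every node $x$ and every admissible $F_0$ there are a reducing set $F\supset F_0$ and an edge $(x,\gamma)$ fresh for $F$. We use this repeatedly.

\begin{lemma}\label{lifting}
Let $F$ be reducing, and write $r$, $\rho$, $R$ for $r_F$, $\rho_F$, $R_F$. Then for all $y\in L$ and $z\in K$ we have
\[
r_*\nu_y=\nu_{\rho(y)},\qquad R_*\Lambda_z=\Lambda_{r(z)},\qquad R_*\Theta_z\ge\Theta_{r(z)},\qquad r_*m_z\ge m_{r(z)}.
\]
\end{lemma}

\begin{proof}
By \eqref{intertwine} we have $r_*\nu_y=\nu_{\rho(y)}$ and $\rho_*\mu_z=\mu_{r(z)}$. The identity for $\Lambda_z$ now follows from \eqref{formulas}. For a continuous $h\ge0$ we get
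\[
\begin{aligned}
(R_*\Theta_z)(h)&=\int_L (r_*\abs{\nu_y})(h(\rho(y),\cdot))\di\abs{\mu_z}(y)
\ge\int_L \abs{\nu_{\rho(y)}}(h(\rho(y),\cdot))\di\abs{\mu_z}(y)\\
&=\int_L\abs{\nu_y}(h(y,\cdot))\di(\rho_*\abs{\mu_z})(y)\ge\Theta_{r(z)}(h).
\end{aligned}
\]
The last inequality of the lemma is obtained by projecting onto $K$.
\end{proof}

\begin{lemma}\label{limit}
Let $F_1\subset F_2\subset\cdots$ be reducing sets with union $F$. Then $F$ is reducing, $R_{F_n}\circ R_{F_{n+1}}=R_{F_n}$ for every $n$, and $R_{F_n}\to R_F$ pointwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{retractions}(d), the homomorphisms $TP_{F_n}T^{-1}$ converge strongly to $TP_FT^{-1}$. Hence $F$ is reducing, and $r_{F_n}\to r_F$ and $\rho_{F_n}\to\rho_F$ pointwise. The equality $r_{F_n}\circ r_{F_{n+1}}=r_{F_n}$ is clear, and \eqref{intertwine} transfers it to the retractions of $L$.
\end{proof}

\section{Isomorphisms with an arbitrary bound}\label{arbitrary}

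\emph{Proof of Theorem~\ref{main}.} Part (a) is contained in Lemma~\ref{space}. To prove (b), we find an edge $e$ and a homeomorphic embedding of $X_e$ into $L$.

For $x\in K$ and $y\in L$ we put
\[
w_x(y)=\Theta_x(\{(y,x)\})=\abs{\mu_x(\{y\})}\cdot\abs{\nu_y(\{x\})},\qquad G(x)=\sum_{y\in L}w_x(y)^2.
\]
Let $\Phi(x)$ be the total mass of the continuous (that is, atomless) part of $m_x$. Then $0\le\Phi\le M^2$.

\medskip
\emph{Claim 1. Let $F$ be reducing, let $e=(x,\gamma)$ be fresh for $F$, and let $z\in K_e$ satisfy $G(z)=0$. Then}
\[
\Phi(z)\ge\Phi(x)+\frac1{4M^2}.
\]

Write $r=r_F$ and $\rho=\rho_F$, so that $r(z)=x$. Let $A$ be the countable set of atoms of $m_z$, and let
\[
W=K\setminus(K_F\cup A),\qquad Y=\{y\in L\colon\nu_y(\{z\})\ne0\}.
\]
By Lemma~\ref{measures}(c) we have $\abs{\mu_z}(Y)\ge1/M$. Since $G(z)=0$, the measure $\mu_z$ has no atom in $Y$. If $y\in\rho(L)$, then $\nu_y=r_*\nu_y$ is carried by $K_F$, which does not contain $z$. So $Y$ is disjoint from $\rho(L)$.

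Let $y,y'\in Y$ be distinct, and put $\tau=\nu_y-\nu_{y'}$. The measure
\[
\lambda=\ep_y-\ep_{y'}-\ep_{\rho(y)}+\ep_{\rho(y')}
\]
has norm at least $2$, and $T^*\lambda=\tau-r_*\tau$ by Lemma~\ref{lifting}. As $r$ is the identity on $K_F$, we obtain
\begin{equation}\label{separated}
\frac2M\le\norm{\tau-r_*\tau}\le2\abs{\nu_y-\nu_{y'}}(K\setminus K_F).
\end{equation}
Consider the set
\[
Y_0=\Bigl\{y\in Y\colon\abs{\nu_y}(W)<\frac1{4M}\Bigr\}.
\]
By \eqref{separated}, for distinct $y,y'\in Y_0$ the restrictions of $\nu_y$ and $\nu_{y'}$ to $A$ are at distance at least $1/(2M)$ in the separable space $\ell_1(A)$. Hence $Y_0$ is countable, and so $\abs{\mu_z}(Y_0)=0$. It follows that
\begin{equation}\label{new}
m_z(W)\ge\int_{Y\setminus Y_0}\abs{\nu_y}(W)\di\abs{\mu_z}(y)\ge\frac1{4M^2}.
\end{equation}

Next we estimate the continuous part of $m_z$ on $K_F$. By Lemma~\ref{retractions}(a), $K\setminus K_F$ is a disjoint union of open sets on each of which $r$ is constant. The restriction of the Radon measure $m_z$ to $K\setminus K_F$ is carried by countably many of these sets. Its image under $r$ is therefore carried by a countable set $A'$. Put $B=K_F\setminus(A\cup A')$. By Lemma~\ref{lifting} we have $m_x\le r_*m_z$. In particular, $m_x$ is carried by $K_F$, and
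\[
\Phi(x)\le m_x(B)\le (r_*m_z)(B)=m_z(B).
\]
The sets $B$ and $W$ are disjoint and contain no atom of $m_z$. Thus $\Phi(z)\ge m_z(B)+m_z(W)$, and the claim follows from \eqref{new}.

\medskip
\emph{Claim 2. There is an edge $e_0$ such that $G(z)>0$ for every node $z\in K_{e_0}$.}

Choose a node $x$ such that $\Phi(x)+1/(4M^2)$ exceeds the supremum of $\Phi$ over all nodes. Let $e_0=(x,\gamma)$ be fresh for some reducing set. By Claim 1, no node $z\in K_{e_0}$ can satisfy $G(z)=0$.

\medskip
Now we make the positivity of $G$ uniform. This is the step for which the nodes of infinite length are needed. For an edge $e=(s,\gamma)$ let
\[
N_e=\{t\in K_e\colon\abs t<\abs s+\omega\}.
\]
The set $N_e$ consists of nodes and contains $X_e$. If $x\in N_e$, then $N_{(x,\gamma')}\subset N_e$ for every $\gamma'\in\Gamma$.

\medskip
\emph{Claim 3. There are an edge $e_1$ and $\delta>0$ such that $G\ge\delta$ on $N_{e_1}$.}

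Suppose that $\inf_{N_e}G=0$ for every edge $e$. We pick $x_1\in N_{e_0}$ with $G(x_1)<1$. Given $x_n$, we choose a reducing set $F_n$, containing $F_{n-1}$ if $n>1$, and an edge $(x_n,\gamma_n)$ fresh for $F_n$. Then we pick
\[
x_{n+1}\in N_{(x_n,\gamma_n)}\quad\text{with}\quad G(x_{n+1})<\frac1{n+1}.
\]
Let $x=\bigcup x_n$ and $F=\bigcup F_n$. All the $x_n$ lie in $N_{e_0}$. So if $\beta$ is the level of $e_0$, then $\abs x\le\beta+\omega<\omega^2$. Thus $x$ is a node in $K_{e_0}$. Moreover, $x\in K_F$ and $r_{F_n}(x)=x_n$ for every $n$.

By Claim 2, there is $y\in L$ such that $p=(y,x)$ is an atom of $\Lambda_x$. The set $F$ is reducing by Lemma~\ref{limit}. Write $R=R_F$ and $R_n=R_{F_n}$. Lemma~\ref{lifting} gives $R_*\Lambda_x=\Lambda_x$, so $\Lambda_x$ is carried by the set $Z$ of fixed points of $R$. In particular, $p\in Z$.

By Lemma~\ref{limit}, the closed sets
\[
Z_n=\{q\in L\times K\colon R_n(q)=R_n(p)\}
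\]
decrease. If $q\in Z\cap\bigcap Z_n$, then $q=\lim R_n(q)=\lim R_n(p)=p$. Using Lemma~\ref{lifting} again, we get
\[
\Lambda_{x_n}\bigl(\{(\rho_{F_n}(y),x_n)\}\bigr)=\Lambda_x(Z_n)\to\Lambda_x(\{p\})\ne0.
\]
The absolute value of the left-hand side is $w_{x_n}(\rho_{F_n}(y))$. This contradicts $G(x_n)\to0$.

\medskip
\emph{Claim 4. There are an edge $e$, a number $w>0$, an open set $O\subset L\times K$ and a mapping $\varphi\colon X_e\to L$ such that $\varphi(X_e)\times X_e\subset O$ and}
\begin{equation}\label{atom}
w_z(\varphi(z))>\frac78\,w,\qquad\Theta_z(O)<\frac98\,w,\qquad z\in X_e.
\end{equation}

Put $C=M^2$ and $d=\delta/C$, and fix $\eta>0$ such that
\[
\eta\le\frac d{16},\qquad(2C+1)\eta\le\frac{d^2}8.
\]
Let $a=\sup\{\norm{\Theta_z}\colon z\in N_{e_1}\}$. Choose $x'\in N_{e_1}$ with $\norm{\Theta_{x'}}>a-\eta$, and let $e_2=(x',\gamma')$ be fresh for some reducing set. Then $N_{e_2}\subset N_{e_1}$, and Lemma~\ref{lifting} gives
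\[
a-\eta<\norm{\Theta_z}\le a,\qquad z\in N_{e_2}.
\]
Next choose $x\in N_{e_2}$ with $G(x)<\inf_{N_{e_2}}G+\eta$. Let $e=(x,\gamma)$ be fresh for a reducing set $F$, and write $\rho=\rho_F$ and $R=R_F$. We have $X_e\subset N_{e_2}$ and $r_F=x$ on $X_e$. Hence for every $z\in X_e$,
\begin{equation}\label{almost}
R_*\Theta_z\ge\Theta_x,\qquad\norm{R_*\Theta_z-\Theta_x}<\eta,\qquad G(z)>G(x)-\eta.
\end{equation}
Since $G(x)\ge\delta$ and $\sum_yw_x(y)\le C$, there is $y_0\in L$ such that $w=w_x(y_0)\ge d$.

Fix $z\in X_e$ and put
\[
v(y)=(R_*\Theta_z)(\{(y,x)\}),\quad y\in L,\qquad b=\max\{w_z(y')\colon\rho(y')=y_0\}.
\]
(The point $y_0$ is an atom of $\mu_x=\rho_*\mu_x$, so $\rho(y_0)=y_0$. The maximum is attained because $w_z$ is summable.) For every $y\in L$ we have
\[
\sum_{\rho(y')=y}w_z(y')\le v(y),
\]
and in particular $b\le v(y_0)$. It follows that
\[
G(z)\le b\,v(y_0)+\sum_{y\ne y_0}v(y)^2=\sum_{y\in L}v(y)^2-v(y_0)\bigl(v(y_0)-b\bigr).
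\]
By \eqref{almost} we have $w_x\le v\le C$ and $\sum_y(v(y)-w_x(y))<\eta$. Therefore $\sum_yv(y)^2\le G(x)+2C\eta$. Together with the last inequality in \eqref{almost}, this gives
\[
w(w-b)\le v(y_0)\bigl(v(y_0)-b\bigr)<(2C+1)\eta\le\frac{w^2}8.
\]
Thus $b>\frac78w$. We let $\varphi(z)$ be a point of $\rho^{-1}(y_0)$ at which the maximum $b$ is attained.

Finally, by regularity there is an open neighborhood $O_0$ of $(y_0,x)$ with $\Theta_x(O_0)<\frac{17}{16}w$. The open set $O=R^{-1}(O_0)$ contains $\rho^{-1}(y_0)\times X_e$. By \eqref{almost}, for each $z\in X_e$ we have
\[
\Theta_z(O)<\Theta_x(O_0)+\eta<\frac98\,w.
\]

\medskip
\emph{Claim 5. The mapping $\varphi$ is injective and continuous.}

For $z\in X_e$ let $p_z=(\varphi(z),z)$. By \eqref{atom} and Lemma~\ref{measures}(a),
\begin{equation}\label{rest}
\abs{\Lambda_z(\{p_z\})}>\frac78\,w,\qquad\Theta_z(O\setminus\{p_z\})<\frac14\,w.
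\end{equation}

Suppose that $\varphi(z)=\varphi(z')=y$ for distinct $z,z'\in X_e$. The points $(y,z')$ and $(y,z)$ belong to $O$. By Lemma~\ref{measures}(a) and \eqref{rest},
\[
\Bigl(\frac78\,w\Bigr)^2<w_z(y)\,w_{z'}(y)=\Theta_z(\{(y,z')\})\cdot\Theta_{z'}(\{(y,z)\})<\Bigl(\frac14\,w\Bigr)^2,
\]
which is impossible. So $\varphi$ is injective.

Let $z\in X_e$, and let $V\subset O$ be an open neighborhood of $p_z$. Take a continuous function $h\colon L\times K\to[0,1]$ with $h(p_z)=1$ and $h=0$ outside $V$. By \eqref{rest} we have $\abs{\Lambda_z(h)}>\frac58w$. Hence, by Lemma~\ref{measures}(b), $\abs{\Lambda_{z'}(h)}>\frac14w$ for all $z'\in X_e$ in a neighborhood of $z$. For such $z'$, the second inequality in \eqref{rest} forces $h(p_{z'})\ne0$, and so $p_{z'}\in V$. Thus $z\mapsto p_z$ is continuous, and so is $\varphi$.

\medskip
Since $X_e$ is compact and homeomorphic to $X$, the set $\varphi(X_e)$ is the required copy of $X$ in $L$. \qed

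\medskip
\emph{Proof of Corollary~\ref{dimension}.} Let $K_n=K([0,1]^n)$, where $[0,1]^\infty$ is the Hilbert cube. Here $\Gamma=\omega_1$, so there are $\mathfrak c$ edges, and $\mathfrak c$ of them have level $1$. Hence $K_n$ has weight $\mathfrak c$. The remaining assertions follow from Theorem~\ref{main}, because the covering dimension does not increase on passing to a closed subspace. \qed

\begin{remarks}\label{remarks}
\begin{itemize}
\item[(i)] In Theorem~\ref{main}(b) it is not enough to assume that $\C(K(X))$ is isomorphic to a complemented subspace of $\C(L)$, by the result of \cite{ditor70} quoted in the introduction.
\item[(ii)] The inequality in Corollary~\ref{dimension} cannot be turned into an equality for the spaces $K_n$ with $n$ finite. Each $X_e$ is a retract of $K_n$, so $\C(K_n)$ contains a complemented copy of $\C([0,1]^n)$. By Milutin's theorem, $\C(K_n)$ is then isomorphic to $\C(L)$, where $L$ is the disjoint union of $K_n$ and the Hilbert cube.
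\item[(iii)] By Milutin's theorem, the weight in Corollary~\ref{dimension} must be uncountable. We do not know whether weight $\aleph_1$ can be achieved in ZFC.
\end{itemize}
\end{remarks}

\section{Classification over metrizable continua}\label{classif}

The proof of Theorem~\ref{classification} needs two more lemmas. In this section $X$ and $Y$ are metrizable, so $\Gamma=\omega_1$ for both of them.

\begin{lemma}\label{sum}
The space $\C(K(X))$ is isomorphic to the $c_0$-sum of countably many copies of itself.
\end{lemma}

\begin{proof}
The clopen sets $K_{(\emptyset,\gamma)}$, $\gamma\in\Gamma$, form a partition of $K(X)\setminus\{\emptyset\}$, and they are all homeomorphic to one compact space $Z$. Hence the hyperplane
\[
V=\{f\in\C(K(X))\colon f(\emptyset)=0\}
\]
is isometric to $c_0(\Gamma,\C(Z))$. So $V$ is isometric to its own countable $c_0$-sum. It also contains a complemented copy of $c_0$, and therefore it is isomorphic to $V\oplus\ef$, that is, to $\C(K(X))$.
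\end{proof}

\begin{lemma}\label{extension}
Let $X$ be a closed subspace of a metrizable compact space $Y$. Then $\C(K(X))$ is isometric to a $1$-complemented subspace of $\C(K(Y))$.
\end{lemma}

\begin{proof}
The space $K(X)$ is a closed subspace of $K(Y)$, so it is enough to find a linear extension operator of norm one. By Borsuk's theorem (see \cite[Theorem 4.4.4]{AKal}), there is a linear operator $u\mapsto\tilde u$ from $\C(X)$ to $\C(Y)$ of norm one such that $\tilde u|_X=u$ and $\tilde1=1$.

Let $f\in\C(K(X))$. We put $Ef=f$ on $K(X)$. For $t\in K(Y)\setminus K(X)$, let $(\gamma,\zeta)$ be the first term of $t$ with $\zeta\notin X$, and let $s\in K(X)$ be the segment of $t$ preceding it. We define
\[
Ef(t)=\tilde g(\zeta),\qquad\text{where } g(\xi)=f(s\conc(\gamma,\xi)),\quad\xi\in X.
\]
Then $E$ is a linear operator of norm one into $\ell_\infty(K(Y))$, and $E1=1$.

We check that $E(u_e)=(\tilde u)_e$ for every $u\in\C(X)$ and every edge $e$ of $K(X)$. The equality is clear on $K(X)$. Let $t$, $s$, $\gamma$ and $\zeta$ be as above, and let $f=u_e$.
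\begin{itemize}
\item If $e=(s,\gamma)$, then $g=u$, and both sides equal $\tilde u(\zeta)$ at $t$.
\item If $e$ is an edge of $s$, then $g$ is constant, and both sides equal $u(\pi_e(s))$ at $t$.
\item In the remaining case $g=0$. Moreover, $e$ is not an edge of $t$, because the edges of $t$ of level greater than $\abs s$ start at nodes outside $K(X)$. So both sides vanish at $t$.
\end{itemize}
By Lemma~\ref{space}(d), $E$ maps $\C(K(X))$ into $\C(K(Y))$.
\end{proof}

\emph{Proof of Theorem~\ref{classification}.} Suppose that $\C(K(X))$ is isomorphic to $\C(K(Y))$. By Theorem~\ref{main}(b), $X$ embeds into $K(Y)$. Being connected, its image lies in one component of $K(Y)$, which is a singleton or a copy of $Y$. Thus $X$ embeds into $Y$. By symmetry, $Y$ embeds into $X$.

Conversely, suppose that each of $X$, $Y$ embeds into the other. By Lemma~\ref{extension}, each of the spaces $\C(K(X))$, $\C(K(Y))$ is isomorphic to a complemented subspace of the other. By Lemma~\ref{sum} and Pe\l czy\'nski's decomposition method (see \cite[Theorem 2.2.3]{AKal}), they are isomorphic.

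Finally, two closed connected manifolds which embed into each other have the same dimension. By invariance of domain, the image of either embedding is open. It is also closed, so the embedding is onto. \qed

\end{document}
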